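# Winning Sets in Random Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ voters rank $m$ candidates independently and uniformly at random, and fix $k\ge 2$. We show that, except with probability exponentially small in $n$, there is a committee of $k$ candidates to which no outsider is preferred by $n/k$ or more voters. The bound is uniform in $m$. In particular, almost every large electorate has a Condorcet winning pair, however many candidates run. The same holds for $\frac{k-1}{2k}$-dominating committees. We also find the limits of the optimal winning and domination ratios for every rate of growth of $m$. This settles two questions of Lin, Qin, Wang and Xia (2026).

*JEL Classification*: C65, D71.

## 1. Introduction

Condorcet's paradox can be studied in the worst case or in the typical case. In the worst case, a single winner may be opposed by nearly everyone, but a small committee does much better. Five candidates can always be chosen so that no majority prefers an outsider to all five, while there are elections in which two do not suffice. In the typical case, where ballots are drawn at random, any pair will do if the voters are numerous and the candidates few. It is much less clear what happens when the candidates are numerous, as when they are bundles of projects. Each new candidate is both a possible committee member and a possible challenger. Which effect prevails? Can a large enough field make every pair fail?

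Lin, Qin, Wang and Xia (2026) study this question by first letting the number of candidates $m$ tend to infinity, and then the number of voters $n$. They find that $\alpha$-winning committees of size $k$ appear at the threshold $\alpha=\frac{k-1}{k}$, and $\alpha$-dominating committees at $\alpha=\frac{k-1}{2k}$. (The definitions are in Section 2.) Their Section 5 begins with two open questions:

1. How likely are such committees to exist exactly at the thresholds?
2. What happens when $m$ and $n$ grow together, and is their iterated limit the worst case?

The first question includes the most familiar case, for a Condorcet winning pair lies exactly at the threshold for $k=2$.

The goal of this paper is to answer both. In Section 3 we show that committees at both thresholds exist with probability at least $1-Ce^{-cn}$, where $c$ and $C$ do not depend on $m$. Thus the probability in the first question tends to one, and no joint limit is worse than the iterated one.

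Our approach rests on a one-parameter family of distributions for the positions that a committee occupies on a ballot. As the parameter grows, the committee becomes harder to beat, but also harder to find. For each value of the parameter there is a range of $m$ in which such committees are present and their challengers are absent. These ranges cover all $m$ for which the problem is not elementary.

In Section 4 we describe the transition between few and many candidates. It takes place when $\ln m$ is proportional to $n$. The optimal ratios converge to functions of $\lim(\ln m)/n$, for which we give variational formulas. The thresholds of Lin et al. are attained if, and only if, this limit is infinite. Section 5 concludes, and the proofs are in the Appendix.

**Related Literature.** Winning sets were introduced by Elkind, Lang and Saffidine (2015), who also observed that a given pair is likely to win in a random election when $\ln m$ is small relative to $n$. A constant worst-case bound follows from Jiang, Munagala and Wang (2020). Charikar et al. (2025) reduced it to six, and Nguyen, Song and Lin (2025) to five. Karabekyan and Karpov (2026) discuss the remaining gap between four and five, which we do not address. On dominating sets in the worst case, see Charikar, Ramakrishnan and Wang (2025, 2026).

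The closest work is Lin et al. (2026). Our Theorem 4.1 is a quantitative form of their nonexistence results. Theorems 3.1 and 4.2 treat the cases that they leave open.

**On the Tools.** Lemma 3.5 is a version of the second-moment covering lemma of information theory (El Gamal and van der Meulen (1981), El Gamal and Kim (2011)). The integral in Lemma 3.3 is the classical one behind the Feynman parametrization, and the entropy inequality there is due to Han (1978). The main work lies in making the estimates uniform in the parameter. An error of the form $o(n)\cdot(\ln m)/n$ would be fatal at the threshold.

## 2. Elections and Committees

Throughout, $k\ge2$ is fixed, $m>k$, and $[k]:=\{1,\dots,k\}$. The letters $c$ and $C$ stand for positive constants that depend only on $k$ and may change from line to line.

### 2.1 Deterministic Elections

**Winning and Dominating Sets.** An election consists of $m$ candidates and $n$ voters, each voter $v$ having a strict ranking $\succ_v$ of the candidates. A **committee** is a set $S$ of $k$ candidates, and the remaining candidates are its **outsiders**. Put

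$$W:=\min_S\max_{a\notin S}\big|\{v: a\succ_v b\text{ for all }b\in S\}\big|,\qquad D:=\min_S\max_{a\notin S}\min_{b\in S}\big|\{v:a\succ_v b\}\big|.$$

A committee is **$\alpha$-winning** if, for each outsider, at least $\alpha n$ voters prefer some member to it. It is **$\alpha$-dominating** if, for each outsider, some member is preferred to it by at least $\alpha n$ voters. Such committees exist iff $W\le(1-\alpha)n$ and $D\le(1-\alpha)n$, respectively.

**Condorcet Dimension.** A set of candidates is **Condorcet winning** if each outsider is preferred to all of its members by fewer than $n/2$ voters. The **Condorcet dimension** of the election is the least size of such a set.

### 2.2 Random Elections

**Impartial Culture.** We take the rankings to be independent and uniform. To generate them, give each candidate $a$ and voter $v$ an independent uniform **position** $X_{a,v}\in[0,1]$, and let $a\succ_v b$ iff $X_{a,v}<X_{b,v}$. Ties have probability zero and are ignored. An ordered committee is then described by an array $\mathbf x=(x_1,\dots,x_n)$, where $x_v\in[0,1]^k$ lists the members' positions on ballot $v$.

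**Entropy.** For a probability measure $Q$ on a unit cube with density $L$, put $H(Q):=\int L\ln L$. If there is no density, put $H(Q):=\infty$. The function $H$ is convex and weakly lower semicontinuous. For $Q$ on $[0,1]^k$ and a nonempty $J\subseteq[k]$, we write $Q_J$ for the marginal on the coordinates in $J$, and $L_J$ for its density.

## 3. Existence at the Thresholds

### 3.1 The General Case

The following is our main result.

**Theorem 3.1.** *For all $n\ge 1$ and $m>k$, with probability at least $1-Ce^{-cn}$,*

$$W<\frac nk\qquad\text{and}\qquad D<\frac{k+1}{2k}\,n .$$

*In particular, a $\frac{k-1}{k}$-winning committee and a $\frac{k-1}{2k}$-dominating committee exist with at least this probability.*

*Proof.* See Appendix.

The inequalities are strict and require no divisibility condition on $n$. It is therefore immaterial whether a tie at the threshold counts as a victory or a defeat. Taking $k=2$ gives:

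**Corollary 3.2.** *There are absolute constants $c,C>0$ such that, for every $m$, all but a fraction $Ce^{-cn}$ of the elections with $n$ voters and $m$ candidates have Condorcet dimension at most two.*

**Example 3.1.** Let $m=\lceil e^{2n}\rceil$, and name a pair $\{b,b'\}$ before the ballots are drawn. Given the positions of the pair, an outsider beats both members on every ballot with probability $\prod_v\min\{X_{b,v},X_{b',v}\}$. By the law of large numbers, this is $e^{-(3/2+o(1))n}$. So, with probability tending to one, some outsider is unanimously preferred to the named pair. The pairs of Corollary 3.2 are thus very unusual ones. $\square$

### 3.2 A One-Parameter Family of Committees

**Scores.** We treat both parts of Theorem 3.1 at once. An outsider receives the score $s_j$ from a ballot on which it beats exactly $j$ members, where either

$$(s_0,\dots,s_k)=(0,\dots,0,1)\qquad\text{or}\qquad(s_0,\dots,s_k)=(0,1,\dots,k).\tag{1}$$

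Put $\sigma:=s_1+\dots+s_k$. We seek a committee against which every outsider has total score below $\sigma n/k$. In the first case, this gives $W<n/k$. In the second, the total score is the sum of the outsider's $k$ pairwise tallies, so one of them is below $\sigma n/k^2=\frac{k+1}{2k}n$.

**The Family.** For $x\in[0,1]^k$, let $r_b(x)$ be the number of coordinates of $x$ that are at least $x_b$. The best member thus has rank $r_b=k$. The coordinates of $x$ cut $[0,1]$ into $k+1$ intervals. Let $\Delta_j(x)$ be the length of the one in which an outsider beats exactly $j$ members. For $\theta\ge0$, define

$$Z_\theta(x):=\sum_{j=0}^k e^{\theta s_j}\Delta_j(x)\qquad\text{and}\qquad L_\theta(x):=\frac{e^{\theta\sigma}}{Z_\theta(x)^{k+1}} .$$

Note that $Z_\theta(x)$ is the moment generating function of a random outsider's score on one ballot.

**Lemma 3.3.** *$L_\theta$ is the density of an exchangeable probability measure $Q_\theta$ on $[0,1]^k$. The function $z(\theta):=\int\ln Z_\theta\,dQ_\theta$ is continuous, strictly increasing and bounded, with $z(0)=0$. Moreover, for every nonempty $J\subseteq[k]$,*

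$$H(Q_{\theta,J})\le|J|\Big(\frac{\theta\sigma}{k}-\Big(1+\frac1k\Big)z(\theta)\Big).\tag{2}$$

This lemma explains the thresholds. By (2), committees whose positions resemble a sample from $Q_\theta$ should be present once $(\ln m)/n$ exceeds $\theta\sigma/k-(1+\frac1k)z(\theta)$. Outsiders who score $\sigma n/k$ against them should be absent as long as $(\ln m)/n$ is below $\theta\sigma/k-z(\theta)$. Between these two numbers is a window of width $z(\theta)/k$.

**Uniformity.** The window has bounded width, while $\theta$ may be arbitrarily large relative to $n$. We therefore separate from $\ln L_{\theta,J}$ the part that grows with $\theta$. Put

$$R_{\theta,J}(x):=\ln L_{\theta,J}(x_J)-\theta\sum_{b\in J}s_{r_b(x)} .$$

**Lemma 3.4.** *For all $\theta\ge0$, $t\ge0$ and nonempty $J\subseteq[k]$,*

$$Q_\theta\{|\ln Z_\theta|>t\}\le Ce^{-ct}\qquad\text{and}\qquad Q_\theta\{|R_{\theta,J}|>t\}\le Ce^{-ct}.$$

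The part that was removed depends only on the order of the members on each ballot. We will control it exactly, by having the members share the ranks evenly.

**Finding the Committee.** In the next lemma, *upsetting* is any measurable relation between the positions of an outsider and the array of a committee.

**Lemma 3.5.** *Let $Q$ have density $L$ on $[0,1]^k$, and let $E$ be a set of arrays with $\mu:=Q^n(E)>0$. Suppose that $K,\varepsilon>0$ and that, for every $\mathbf x\in E$:*

*a. $\prod_vL_J(x_{v,J})\le m^{|J|}/K$ for every nonempty $J\subseteq[k]$;*

*b. an outsider with independent uniform positions upsets $\mathbf x$ with probability at most $\varepsilon/m$.*

*Then, with probability at least $1-2\varepsilon-C/(K\mu)$, some ordered committee is upset by none of its outsiders.*

The three lemmas are proved in the Appendix.

## 4. The Number of Candidates

### 4.1 Very Many Candidates

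Theorem 3.1 is asymptotically sharp as soon as $m$ is superexponential in $n$.

**Theorem 4.1.** *Suppose $\rho:=(\ln m)/n\ge5$, and put $\varepsilon:=4(\ln\rho)/\rho$. With probability at least $1-Ce^{-n}$,*

$$W\ge\Big\lfloor(1-\varepsilon)\frac nk\Big\rfloor\qquad\text{and}\qquad D\ge(1-\varepsilon)\frac{k+1}{2k}\,n-(k+1).$$

*Proof.* See Appendix.

If $\ln m\ge8n^2\ln n$ and $n$ is large, then $\varepsilon n\le1$. In this range, Theorems 3.1 and 4.1 determine $D$ up to an additive constant, and they determine $W$ exactly:

$$W=\lceil n/k\rceil-1\quad\text{with probability at least }1-Ce^{-cn}.$$

### 4.2 Exponentially Many Candidates

We again treat $W$ and $D$ together. For $y\in[0,1]$ and $x\in[0,1]^k$:

- in the case of $W$, put $d:=1$ and $f_1(y,x):=\mathbf 1\{y<\min_bx_b\}$;
- in the case of $D$, put $d:=k$ and $f_i(y,x):=\mathbf 1\{y<x_i\}$.

For $t\in\mathbb R_+^d$, write $|t|:=t_1+\dots+t_d$ and

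$$G_t(x):=\ln\int_0^1e^{t\cdot f(y,x)}\,dy .$$

This function is jointly continuous in $(t,x)$, and $0\le G_t\le|t|$. For $0<\rho<\infty$, let $\mathcal K_\rho$ be the set of probability measures $Q$ on $[0,1]^k$ with $H(Q_J)\le|J|\rho$ for every nonempty $J$. Define

$$F(\rho):=\inf\Big\{\frac{\rho+\int G_t\,dQ}{|t|}\;:\;t\in\mathbb R^d_+\setminus\{0\},\ Q\in\mathcal K_\rho\Big\}.\tag{3}$$

We denote the two resulting functions by $F_W$ and $F_D$, and extend them by

$$F_W(0):=\frac1{k+1},\qquad F_W(\infty):=\frac1k,\qquad F_D(0):=\frac12,\qquad F_D(\infty):=\frac{k+1}{2k}.$$

**Theorem 4.2.** *If $n\to\infty$ and $(\ln m)/n\to\rho\in[0,\infty]$, then $W/n\to F_W(\rho)$ and $D/n\to F_D(\rho)$ in probability.*

*Proof.* See Appendix.

**Proposition 4.3.** *For every finite $\rho$, we have $F_W(\rho)<\frac1k$ and $F_D(\rho)<\frac{k+1}{2k}$.*

*Proof.* See Appendix.

Every sequence of pairs $(n,m)$ has a subsequence along which $(\ln m)/n$ converges in $[0,\infty]$. Thus Theorem 4.2 describes all joint limits, and we obtain:

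**Corollary 4.4.** *Let $n\to\infty$. Then $W/n\to\frac1k$ in probability if, and only if, $(\ln m)/n\to\infty$. The same condition characterizes $D/n\to\frac{k+1}{2k}$.*

**Remark.** For winning sets, (3) reduces to an optimization over two real numbers:

$$F_W(\rho)=\inf_{\theta>0}\ \sup_{\beta>0}\ \frac1{\beta\theta}\Big[(\beta-k)\rho-\ln\int_0^1\frac{k(1-y)^{k-1}}{\big(1+(e^\theta-1)y\big)^{\beta}}\,dy\Big].$$

Indeed, $G_\theta(x)=\ln\big(1+(e^\theta-1)\min_bx_b\big)$ is symmetric, so by convexity we may take $Q$ exchangeable. By (4) below, only the constraint $H(Q)\le k\rho$ then matters. The formula follows from Lagrange duality and the Gibbs variational principle, $\min_Q\{\beta\int g\,dQ+H(Q)\}=-\ln\int e^{-\beta g}$.

## 5. Conclusion

A large field of candidates favors challengers over committees, but only by a limited amount. The least attainable opposition moves from a share $\frac1{k+1}$ of the voters to a share $\frac1k$, and with high probability it remains strictly below the latter. For pairs, this is exactly what is needed to keep a majority.

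Our arguments establish existence for a fixed committee size under impartial culture. It would be interesting to know how fast $k$ may grow with $n$, and whether Corollary 3.2 extends to the Plackett–Luce model with arbitrary weights.

## Appendix: Proofs

Besides Hoeffding's inequality, we use two standard facts.

*Bernstein's inequality* (Vershynin (2018), Section 2.8). Let $R_1,\dots,R_n$ be i.i.d. with $\Pr(|R_1|>t)\le Ce^{-ct}$ for all $t\ge 0$, and let $\delta>0$. Then $\Pr\big(\sum_vR_v>n(\mathbb ER_1+\delta)\big)\le2e^{-c'n}$, where $c'>0$ depends only on $c$, $C$ and $\delta$.

*Sanov's upper bound* (Dembo and Zeitouni (1998), Section 6.2). Let $B$ be a weakly closed set of probability measures on a unit cube. If $p_n$ is the probability that the empirical measure of $n$ independent uniform points lies in $B$, then $\limsup_n\frac1n\ln p_n\le-\inf_BH$.

In Theorems 3.1 and 4.1, we may assume that $n$ exceeds a constant depending only on $k$, by enlarging $C$.

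**Proof of Lemma 3.3.** Put $w_j:=e^{\theta s_j}$, so that $1=w_0\le\dots\le w_k$ and $\prod_jw_j=e^{\theta\sigma}$. Under Lebesgue measure, $(\Delta_0,\dots,\Delta_k)$ is uniform on the simplex, with density $k!$.

Let $E_0,\dots,E_k$ be independent exponential variables with rates $w_0,\dots,w_k$. Substituting $E_j=u\Delta_j$, where $u=\sum_iE_i$, we find that $(E_j/\sum_iE_i)_j$ has density

$$\int_0^\infty\Big(\prod_jw_j\Big)e^{-u\sum_jw_j\Delta_j}\,u^k\,du=k!\,\frac{e^{\theta\sigma}}{Z_\theta^{k+1}}$$

on the simplex. Hence $L_\theta$ is a probability density, and this is the law of the spacings under $Q_\theta$. Exchangeability is clear.

The variables $w_jE_j$ are i.i.d. exponential. It follows that, under $Q_\theta$, the vector

$$U_j:=w_j\Delta_j/Z_\theta,\qquad j=0,\dots,k,$$

is uniform on the simplex, whatever $\theta$ may be. As the spacings sum to one,

$$Z_\theta=\Big(\sum_jU_je^{-\theta s_j}\Big)^{-1}\in[1,1/U_0].$$

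For fixed $U$ with positive coordinates, this is continuous and strictly increasing in $\theta$, and equals $1$ at $\theta=0$. Since $\ln(1/U_0)$ is integrable, the claims about $z$ follow.

Finally, let $Q$ be any exchangeable measure with $H(Q)<\infty$. Put $h_j:=H(Q_{[j]})$ and $h_0:=0$. Then $h_j-h_{j-1}$ is minus the conditional differential entropy of the $j$th coordinate given the preceding ones. Conditioning reduces entropy, so by exchangeability these increments are nondecreasing. Therefore

$$H(Q_J)\le\frac{|J|}{k}H(Q).\tag{4}$$

As $H(Q_\theta)=\theta\sigma-(k+1)z(\theta)$, this gives (2). $\blacksquare$

**Proof of Lemma 3.4.** We keep the notation of the previous proof and drop the subscript $\theta$. Put $Y:=\ln(1/\min_jU_j)$. Each $U_j$ has density at most $k$, so

$$Q\{Y>t\}\le k(k+1)e^{-t}.\tag{5}$$

Since $0\le\ln Z\le Y$, the first assertion follows.

If member $b$ has rank $r$, then $x_b=\sum_{j\ge r}\Delta_j$. Hence $U_rZ\le w_rx_b\le Z$, and in particular

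$$e^{-Y}\le w_{r_b}x_b\le Z\le e^{Y}.\tag{6}$$

*Upper tail of $R_J$.* Define $\varphi_r(u):=w_r\max\{1,w_ru\}^{-1-1/k}$. Then $u\varphi_r(u)\le1$ and $\int_0^\infty\varphi_r=k+1$. By (6) and $Z\ge1$,

$$L(x)=\prod_{b}w_{r_b}Z^{-1-1/k}\le\prod_b\varphi_{r_b}(x_b)\le\sum_{\pi}\prod_b\varphi_{\pi(b)}(x_b),$$

where $\pi$ ranges over the permutations of $[k]$. Integrating out the coordinates outside $J$ gives

$$L_J(x_J)\prod_{b\in J}x_b\le k!\,(k+1)^k.$$

By (6), therefore,

$$R_J=\ln\Big(L_J(x_J)\prod_{b\in J}x_b\Big)-\sum_{b\in J}\ln(w_{r_b}x_b)\le C+kY,$$

and (5) bounds the upper tail.

*Lower tail of $R_J$.* Suppose $R_J<-t$ and $Y\le t/(2k)$. Then, for one of at most $k!$ lists of ranks $(r_b)_{b\in J}$, the point $x_J$ satisfies

$$L_J(x_J)<e^{-t}\prod_{b\in J}w_{r_b}\qquad\text{and}\qquad x_b\le e^{t/(2k)}/w_{r_b}\quad\text{for all }b\in J.$$

For a fixed list, the $Q_J$-measure of this set is at most the bound on the density times the volume of the box, hence at most $e^{-t/2}$. Thus

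$$Q\{R_J<-t\}\le k!\,e^{-t/2}+k(k+1)e^{-t/(2k)}.\qquad\blacksquare$$

**Proof of Lemma 3.5.** Take $k$ disjoint groups of candidates, each of size $\ell:=\lfloor m/k\rfloor\ge m/(2k)$. Consider the $\ell^k$ ordered committees whose $b$th member comes from the $b$th group. Give a committee with array $\mathbf x$ the weight

$$g(\mathbf x):=\mathbf 1_E(\mathbf x)\prod_vL(x_v),$$

and let $A$ be the average weight. Then $\mathbb EA=\mu$.

Let $g_J$ be the integral of $g$ over the positions of the members outside $J$. Then $g_J\le\prod_vL_J(x_{v,J})$. By (a), $g_J$ vanishes wherever this product exceeds $m^{|J|}/K$. Hence $\mathbb Eg_J^2\le\mu m^{|J|}/K$.

If two committees share exactly their members in $J$, the expected product of their weights is $\mathbb Eg_J^2$. At most a fraction $\ell^{-|J|}$ of all pairs are of this kind, and disjoint committees have independent weights. So

$$\operatorname{Var}A\le\sum_{J\ne\varnothing}\Big(\frac m\ell\Big)^{|J|}\frac{\mu}{K}\le(2k+1)^k\frac\mu K .$$

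By Chebyshev's inequality, $\Pr(A\le\mu/2)\le C/(K\mu)$.

Let $A'$ be the part of $A$ contributed by committees that are upset by some outsider. The outsiders' positions are independent of the committee's array. So (b) gives $\mathbb EA'\le\varepsilon\mu$, whence $\Pr(A'\ge\mu/2)\le2\varepsilon$. Outside these two events we have $A>A'$, so some committee is not upset. $\blacksquare$

**Proof of Theorem 3.1.** Fix one of the score vectors in (1), and put $T:=\lceil\sigma n/k\rceil$. Say that an outsider upsets a committee if its total score is at least $T$. Scores are integers and $T-1<\sigma n/k$, so it suffices to find a committee that is not upset.

*Claim. For $n\ge2$, there are permutations $\pi_1,\dots,\pi_n$ of $[k]$ such that $\sum_vs_{\pi_v(b)}\le T$ for every $b$, and each permutation occurs within $k!+1$ of $n/k!$ times.*

Write $n=k!\,q+r$ with $q\ge0$ and $2\le r\le k!+1$, and use every permutation $q$ times. This gives each $b$ the integer total $q(k-1)!\,\sigma$. It remains to find $r$ permutations that give each $b$ at most $\lceil\sigma r/k\rceil$.

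For the first score vector, let the members take rank $k$ in turn.

For the second, a permutation and its reverse give each member $k+1$. So it is enough to treat $r=3$. Number the members and the ranks by $0,\dots,k-1$, and put $h:=\lfloor k/2\rfloor$. Let the first two permutations be $b\mapsto b$ and $b\mapsto(b+h)\bmod k$. Their sums consist of the $k-h$ numbers $h,h+2,\dots$ and the $h$ numbers $k-h,k-h+2,\dots$. Since $k-h\in\{h,h+1\}$, the $i$th smallest sum, counting from $i=0$, is at most $h+i$. Let the third permutation give the corresponding member the rank $k-1-i$. Every total is then at most $h+k-1=\lceil3(k-1)/2\rceil$. With ranks $1,\dots,k$, this becomes $\lceil3(k+1)/2\rceil$. The claim is proved.

Now put $\rho_0:=\big(\sigma/(k^2(k+1))\big)^2$.

*Case 1: $\ln m\le\rho_0n$.* Fix any committee. An outsider's scores on the $n$ ballots are independent, lie in $[0,k]$, and have mean $\sigma/(k+1)$. By Hoeffding's inequality, it upsets the committee with probability at most $e^{-2\rho_0n}$. So the committee is upset with probability at most $e^{-\rho_0n}$.

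*Case 2: $\ln m>\rho_0n$.* As $z$ is continuous and bounded with $z(0)=0$, there is a $\theta>0$ such that

$$\ln m=\theta T-n\Big(1+\frac1{2k}\Big)z(\theta).\tag{7}$$

Since $T\le kn$, we have $\theta\ge\rho_0/k$. Put $\delta:=z(\rho_0/k)/(4k)$, a positive number independent of $m$ and $n$. Writing $z$ for $z(\theta)$, we then have $z/(2k)\ge2\delta$.

Let $E$ be the set of arrays that satisfy:

(i) $\sum_vs_{r_b(x_v)}\le T$ for every $b\in[k]$;

(ii) $\sum_v\ln Z_\theta(x_v)\le n(z+\delta)$;

(iii) $\sum_vR_{\theta,J}(x_v)\le n\big(-|J|(1+\frac1k)z+\delta\big)$ for every nonempty $J$.

Under $Q_\theta^n$, the rank vectors of the $n$ ballots are independent uniform permutations. Condition (i) holds whenever their multiplicities are those of the Claim. By Stirling's formula, this has probability at least $cn^{-k!}$.

By exchangeability and (2), the mean of $R_{\theta,J}$ is

$$H(Q_{\theta,J})-\theta|J|\sigma/k\le-|J|\big(1+\tfrac1k\big)z.$$

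So Lemma 3.4 and Bernstein's inequality show that (ii) or (iii) fails with probability at most $Ce^{-cn}$, uniformly in $\theta$. Consequently, $Q_\theta^n(E)\ge cn^{-k!}$ for all $n$ beyond a constant that depends only on $k$.

Take any $\mathbf x\in E$. By (i), (iii) and (7),

$$\sum_v\ln L_{\theta,J}(x_{v,J})\le|J|\theta T-n|J|\Big(1+\frac1k\Big)z+n\delta=|J|\ln m-\frac{n|J|z}{2k}+n\delta\le|J|\ln m-n\delta .$$

By Markov's inequality, (ii) and (7), a random outsider upsets $\mathbf x$ with probability at most

$$e^{-\theta T}\prod_vZ_\theta(x_v)\le\frac1m\exp\Big(-\frac{nz}{2k}+n\delta\Big)\le\frac{e^{-n\delta}}m .$$

Lemma 3.5 thus applies with $K=e^{n\delta}$ and $\varepsilon=e^{-n\delta}$. It yields a committee that is not upset, except with probability at most $(2+Cn^{k!})e^{-n\delta}$. $\blacksquare$

**Proof of Theorem 4.1.** We may assume $\varepsilon<1$. Put $u:=\rho+3\ln\rho$. For $\rho\ge5$, we have

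$$u-1-\ln u\ge\rho+1\qquad\text{and}\qquad(1-\varepsilon)u\le\rho-\ln\rho .$$

The variables $\ln(1/X_{b,v})$ are i.i.d. standard exponential. By Chernoff's bound, a sum of $n$ of them exceeds $nu$ with probability at most $e^{-n(u-1-\ln u)}\le e^{-n}/m$. So, except with probability $e^{-n}$, every candidate $b$ satisfies

$$\sum_v\ln(1/X_{b,v})\le nu.\tag{8}$$

A *request* against a committee $S$ is a set of voters together with a member $b(v)\in S$ for each of them. Its *cost* is the sum of $\ln(1/X_{b(v),v})$ over these voters. An outsider *meets* the request if it beats $b(v)$ on each of these ballots.

For every $S$ whose members satisfy (8), we choose below a request of cost at most $(1-\varepsilon)nu$ that depends only on the array of $S$. Given this array, each outsider meets the request independently with probability at least $\rho^n/m$. Since $m-k\ge m/2$, the probability that some chosen request is met by no outsider is at most

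$$m^k\exp(-\rho^n/2)=\exp(kn\rho-\rho^n/2).$$

This is at most $e^{-n}$ for large $n$, uniformly in $\rho\ge5$.

*The request for $W$.* Let $b(v)$ be voter $v$'s favorite member. By (8), the cost over all voters is at most $knu$. Keep the $\lfloor(1-\varepsilon)n/k\rfloor$ cheapest voters.

*The request for $D$.* Let $M_{bb'}$ be the fraction of voters with $b\succeq_vb'$, so that $M_{bb}=1$ and $M_{bb'}+M_{b'b}=1$ for $b\ne b'$. Every probability vector $\lambda$ on $S$ satisfies

$$\lambda^{\top}M\lambda=\tfrac12\Big(1+\sum_b\lambda_b^2\Big)\ge\frac{k+1}{2k}.$$

By the minimax theorem, some probability vector $\lambda$ therefore has $\sum_b\lambda_bM_{bb'}\ge\frac{k+1}{2k}$ for every $b'$.

Consider the nonnegative arrays $(p_{v,b})$, where $b\in S\cup\{*\}$ and $*$ means that the voter is left out, such that $\sum_bp_{v,b}=1$ for each $v$ and

$$\sum_v\sum_{b\in S}p_{v,b}\ln\frac1{X_{b,v}}\le(1-\varepsilon)nu,\qquad\sum_v\sum_{b\in S:\,b\succeq_vb'}p_{v,b}\ge(1-\varepsilon)\frac{k+1}{2k}n\quad(b'\in S).$$

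This polytope contains the point with $p_{v,b}=(1-\varepsilon)\lambda_b$ and $p_{v,*}=\varepsilon$. It therefore has a vertex, and a vertex has at most $n+k+1$ nonzero coordinates. So at most $k+1$ voters are split between several options there. Leaving these voters out gives a request of cost at most $(1-\varepsilon)nu$. An outsider that meets it beats every member on at least $(1-\varepsilon)\frac{k+1}{2k}n-(k+1)$ ballots. $\blacksquare$

**Proof of Theorem 4.2.** The case $\rho=\infty$ follows from Theorems 3.1 and 4.1.

If $\rho=0$, there are only $e^{o(n)}$ choices of a committee and an outsider. By Hoeffding's inequality, with probability tending to one, every tally in the definition of $W$ is $n/(k+1)+o(n)$, and every tally in the definition of $D$ is $n/2+o(n)$.

Now let $0<\rho<\infty$. Write $V$ for $W$ or $D$, and $F$ for the corresponding number (3). For a committee with array $\mathbf x$ and an outsider with positions $y_1,\dots,y_n$, put

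$$A_i:=\frac1n\sum_vf_i(y_v,x_v)\qquad\text{and}\qquad\Lambda_{\mathbf x}(t):=\frac1n\sum_vG_t(x_v).$$

Then $V/n=\min_S\max_{a\notin S}\min_iA_i$.

*Upper bound.* Fix $t\ne0$, $Q\in\mathcal K_\rho$ and $\eta\in(0,1)$. Let $Q'$ be the mixture of $Q$ and Lebesgue measure with weights $1-\eta$ and $\eta$, and let $L$ be its density. By convexity, $H(Q'_J)\le(1-\eta)|J|\rho$. Let $E$ be the set of arrays with

$$\Lambda_{\mathbf x}(t)\le\int G_t\,dQ'+\eta\qquad\text{and}\qquad\sum_v\ln L_J(x_{v,J})\le n\big(1-\tfrac\eta2\big)|J|\rho\quad\text{for all }J\ne\varnothing.$$

By the law of large numbers, $(Q')^n(E)\to1$. For large $n$, condition (a) of Lemma 3.5 holds with $K=e^{n\eta\rho/4}$.

Say that an outsider upsets $\mathbf x$ if $t\cdot A\ge\rho+\int G_t\,dQ'+2\eta$. For $\mathbf x\in E$, Markov's inequality bounds the probability of this by $e^{-n(\rho+\eta)}=o(1/m)$. As $\min_iA_i\le t\cdot A/|t|$, Lemma 3.5 gives

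$$\frac Vn\le\frac{\rho+\int G_t\,dQ'+2\eta}{|t|}$$

with probability tending to one. The right side can be made arbitrarily close to $F$.

*Lower bound.* We have $F\le1$, by letting $|t|\to\infty$ in (3), and we may assume $F>0$. Fix $\gamma\in(0,F/2)$ and put $\Theta:=(\rho+2)/\gamma$. Choose $\varepsilon\in(0,1)$ so that

$$\frac{\rho+\varepsilon}{1+\gamma}+2\varepsilon\le\rho .\tag{9}$$

Let $\mathcal T:=\{t\in\mathbb R_+^d:|t|\le\Theta\}$. Call an array *regular* if $\Lambda_{\mathbf x}(t)>F|t|-\rho-\varepsilon$ for all $t\in\mathcal T$.

*Claim 1. With probability tending to one, every ordered committee has a regular array.*

Let $\mathcal O$ be the set of probability measures $Q$ with $\int G_t\,dQ>F|t|-\rho-\varepsilon$ for all $t\in\mathcal T$. It is weakly open, as $G$ is jointly continuous and $\mathcal T$ is compact. By (3), it contains $\mathcal K_\rho$.

So each $Q\notin\mathcal O$ has a $J$ with $H(Q_J)>|J|\rho$. By lower semicontinuity, $Q_J$ has a closed neighborhood $B$ with $\inf_BH>|J|\rho$. The complement of $\mathcal O$ is compact, so it is covered by finitely many sets of the form $\{Q:Q_J\in B\}$.

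For each such pair $(J,B)$, there are at most $m^{|J|}$ ordered tuples of $|J|$ distinct candidates. By Sanov's bound, the probability that one of them has its empirical measure in $B$ tends to zero. This proves the claim.

*Claim 2. For large $n$ and every regular $\mathbf x$, a random outsider has $\min_iA_i\ge F-2\gamma$ with probability at least $\frac12e^{-n(\rho-\varepsilon)}$.*

Put $\phi(t):=(F-\gamma)|t|-\Lambda_{\mathbf x}(t)$. On $\mathcal T$, regularity and $\Lambda_{\mathbf x}\ge0$ give

$$\phi(t)\le\min\{|t|,\ \rho+\varepsilon-\gamma|t|\}\le\frac{\rho+\varepsilon}{1+\gamma}.\tag{10}$$

Since $\phi(0)=0$ and $\phi(t)<0$ when $|t|=\Theta$, a maximizer $t^*$ of $\phi$ on $\mathcal T$ has $|t^*|<\Theta$. Hence $\partial_i\Lambda_{\mathbf x}(t^*)\ge F-\gamma$ for every $i$, with equality whenever $t_i^*>0$.

Draw the $y_v$ independently with densities $\exp\big(t^*\cdot f(y,x_v)-G_{t^*}(x_v)\big)$. Under this law, $A_i$ has mean $\partial_i\Lambda_{\mathbf x}(t^*)$ and variance at most $1/n$. So, for large $n$ and with probability at least $\frac12$, every $A_i$ is within $\min\{\gamma,\varepsilon/\Theta\}$ of its mean.

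On that event, $\min_iA_i\ge F-2\gamma$ and $t^*\cdot A\le(F-\gamma)|t^*|+\varepsilon$. By (9) and (10), the joint density there is

$$e^{n(t^*\cdot A-\Lambda_{\mathbf x}(t^*))}\le e^{n(\phi(t^*)+\varepsilon)}\le e^{n(\rho-\varepsilon)}.$$

The Lebesgue measure of the event is therefore at least $\frac12e^{-n(\rho-\varepsilon)}$, as claimed.

By Claim 2, the probability that some committee has a regular array and no outsider with $\min_iA_i\ge F-2\gamma$ is at most

$$m^k\exp\big(-\tfrac12(m-k)e^{-n(\rho-\varepsilon)}\big),$$

which tends to zero. Together with Claim 1, this gives $V/n\ge F-2\gamma$ with probability tending to one. As $\gamma$ is arbitrarily small, the proof is complete. $\blacksquare$

**Proof of Proposition 4.3.** The case $\rho=0$ is immediate. For $\rho>0$, take the relevant score vector in (1), and choose $\theta>0$ with

$$\rho=\frac{\theta\sigma}{k}-\Big(1+\frac1{2k}\Big)z(\theta).$$

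By (2), $Q_\theta\in\mathcal K_\rho$. For $t=(\theta,\dots,\theta)\in\mathbb R^d_+$, we have $G_t=\ln Z_\theta$. So (3) gives

$$F(\rho)\le\frac{\rho+z(\theta)}{d\theta}=\frac{\sigma}{dk}-\frac{z(\theta)}{2dk\theta}<\frac\sigma{dk}.$$

The last number is $\frac1k$ in the case of $W$ and $\frac{k+1}{2k}$ in the case of $D$. $\blacksquare$
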